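# The boundary decay dichotomy for the degenerate $p$-parabolic equation in NTA domains: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>2$. Avelin proved a dichotomy for nonnegative solutions of $u_t=\Delta_pu$ in NTA domains with the interior ball condition. At a boundary point, a solution is $O(|x-w|^{p/(p-2)})$ before a threshold time and is bounded below linearly after it. We remove the ball condition and determine exactly at which boundary points of an arbitrary NTA domain the dichotomy holds. The linear lower bound is replaced by a two-sided comparison with a $p$-harmonic function. We also extend the parabolic boundary Harnack inequality from $C^{1,1}$ domains to rough domains, under a condition that is necessary for the underlying lower bound.

## 1. Introduction

Let $n\ge2$, $p>2$, and
$$b=\frac1{p-2},\qquad \beta=\frac p{p-2}.$$
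A solution, subsolution or supersolution of
$$u_t=\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)\tag{1.1}$$
always means a continuous weak one.

Let $\Omega\subset\mathbb R^n$ be a bounded NTA domain with constants $M,r_0$, as in [Av, Definition 2.1]. For $w\in\partial\Omega$ write
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad D_r=D_r(w)=\Omega\cap B_r(w),$$
$$\Gamma_\delta=\Gamma_\delta(w)=\{x\in\Omega:d(x)\ge\delta|x-w|\}.$$
Let $a_r\in D_r$ be a corkscrew point, so that $d(a_r)>r/M$.

Fix $T<\infty$. A nonnegative solution $u$ in $\Omega\times(0,T)$ is *admissible at $w$* if it vanishes continuously on a neighbourhood of $\{w\}\times(0,T)$ in $\partial\Omega\times(0,T)$. A time $t$ is *degenerate* if
$$\ell(t):=\limsup_{\Omega\ni x\to w}\frac{u(x,t)}{|x-w|^\beta}<\infty .$$

### Previous results

Avelin [Av, Theorem 4.5] proved the following when $\Omega$ is NTA and satisfies a uniform interior ball condition. The degenerate times of an admissible solution form an interval $(0,\hat t)$, and $u(\cdot,t)\ge c(t)\,d$ near $w$ for $t>\hat t$. Adapting an argument of Vázquez [Va], he also gave a solution in a sufficiently narrow cone whose support never reaches the vertex [Av, §8].

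Carleson estimates for (1.1) are known in Lipschitz cylinders [AGS] and NTA cylinders [AKN]. Avelin, Kuusi and Nyström [AKN] proved boundary Harnack inequalities in $C^{1,1}$ cylinders. I know of no earlier version of the dichotomy, or of the boundary Harnack inequality for $p>2$, without an interior ball condition.

For the elliptic equation, the boundary Harnack inequality is due to Lewis and Nyström [LN1] in Lipschitz domains, and to Hara [Ha] in uniform domains.

### New results

Fix a closed ball in $\Omega$, and let $h$ be its $p$-capacitary potential. Thus $h=1$ on the ball, $h=0$ on $\partial\Omega$, and $h$ is $p$-harmonic in between. Put
$$H(r)=H(w,r)=\sup_{D_r(w)}h .$$
Let $r_*$ be the small radius fixed in §2. Consider the following conditions, each required for all $0<\rho\le r\le r_*$:
$$H(\rho)\ge A^{-1}(\rho/r)^\gamma H(r),\tag{A}$$
$$H(\rho)\le A(\rho/r)^\gamma H(r).\tag{B}$$
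Let $\overline\lambda(w)$ be the infimum of the $\gamma$ for which (A) holds with some $A$. Let $\underline\lambda(w)$ be the supremum of the $\gamma$ for which (B) holds with some $A$. These are the Matuszewska indices of $H$, and $0<\underline\lambda\le\overline\lambda<\infty$. By the elliptic boundary Harnack inequality they depend only on $p$ and on $\Omega$ near $w$.

Call a time $t$ *nondegenerate* if, for every $\delta\in(0,1/M]$,
$$0<\liminf_{\Gamma_\delta\ni x\to w}\frac{u(x,t)}{h(x)}\le\limsup_{\Gamma_\delta\ni x\to w}\frac{u(x,t)}{h(x)}<\infty .$$

**Theorem 1.** Let $\Omega$ be a bounded NTA domain and let $w\in\partial\Omega$.

**(a)** Suppose $\overline\lambda(w)<\beta$. For every admissible $u$ there is $\hat t\in[0,T]$ such that the set of degenerate times is exactly $(0,\hat t)$ and every $t\in(\hat t,T)$ is nondegenerate. Moreover,
$$\ell(t)\le C\min\{t,\hat t-t\}^{-b}\qquad(0<t<\hat t),$$
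with $C$ independent of $u$. If (A) holds with fixed $A$ and $\gamma<\beta$ at all boundary points near $w$, then for each $t>\hat t$ the quotient $u(\cdot,t)/h$ lies between two positive constants on some $D_r(w)$.

**(b)** Suppose $\underline\lambda(w)>\beta$. Then every admissible $u$ satisfies $\ell(t)\le Ct^{-b}$ for all $t\in(0,T)$, with $C$ independent of $u$.

**(c)** Suppose $\underline\lambda(w)\le\beta\le\overline\lambda(w)$. Then there is a nonnegative solution $u\in C(\overline\Omega\times[0,T])$, vanishing on the lateral boundary, for which no time is degenerate or nondegenerate. More precisely, there are $x_i,y_i\in\Gamma_{1/M}$ tending to $w$ such that
$$\frac{u(x_i,t)}{|x_i-w|^\beta}\to\infty\quad\text{and}\quad u(y_i,t)=0\qquad\text{for every }t\in[0,T].$$

Say that *the dichotomy holds at $w$* if, for every admissible solution, all times but at most one are degenerate or nondegenerate. By Theorem 1,
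$$\text{the dichotomy holds at }w\quad\Longleftrightarrow\quad \frac p{p-2}\notin[\underline\lambda(w),\overline\lambda(w)].$$

The second theorem gives scale-invariant estimates.

**Theorem 2.** Let $r\le r_*/3$. Suppose (A) holds with fixed $A$ and $\gamma<\beta$ at every point of $\partial\Omega\cap B_{2r}(w)$. Let $u\ge0$ be a solution in $\Omega\times(t_0,T)$, continuous on $\Omega\times[t_0,T)$.

**(i)** If $B_{2\delta r}(x_0)\subset D_r$ and $u(\cdot,t_0)\ge\Lambda>0$ on $B_{\delta r}(x_0)$, then
$$u(x,t)\ge \frac1C\,\frac{r^\beta}{(t-t_0)^b}\,\frac{h(x)}{H(r)}\qquad\text{for }x\in D_r,\quad t_0+C\Lambda^{2-p}r^p\le t<T.$$

**(ii)** If $u$ vanishes continuously on $(\partial\Omega\cap B_{3r}(w))\times[t_0,t]$, then
$$u(x,t)\le C\Big(\sup_{D_{3r}\times[t_0,t]}u+\frac{r^\beta}{(t-t_0)^b}\Big)\frac{h(x)}{H(r)}\qquad\text{for }x\in D_r .$$

Here $C$ depends only on $n,p,\Omega,A,\gamma,\delta$.

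**(iii)** Conversely, suppose that statement (i) holds in an NTA domain with $\delta=1/(4M)$ and a single constant $C$, for all $w,r,T,u$. Then (A) holds on all of $\partial\Omega$ with fixed $A$ and $\gamma<\beta$.

Dividing (ii) for one solution by (i) for another gives a boundary Harnack inequality with an intrinsic waiting time.

In §7 we check that Theorem 1(a) contains Avelin's theorem and adds a matching upper bound to it. We also check that both theorems apply to $C^1$ domains, to Lipschitz domains with small constant, and to any given NTA domain when $p$ is close to $2$. At a vertex of a planar polygon the dichotomy fails exactly when the angle equals
$$\omega_p=\pi\Big(1-2\sqrt{\tfrac{p-1}{p(3p-4)}}\Big).\tag{1.2}$$
Unlike [AKN], we do not prove continuity of quotients or stability of the constants as $p\to2$.

We replace barriers in tangent balls by a comparison of $u$ with a multiple of $h$ at successive scales, with summable errors. This is in the spirit of the inhomogeneous elliptic boundary Harnack principle of [AKS].

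Constants $c,C$ may depend on $n,p,\Omega$, and on $A,\gamma,\delta$ when these occur. They do not otherwise depend on $w$, the scale, or the solution.

## 2. Two elliptic lemmas

Fix $L=L(n,p,M)\ge 8M$ large. Let $\mathcal H(w,r)$ be the class of positive $p$-harmonic functions in $D_{Lr}$ that vanish continuously on $\partial\Omega\cap B_{Lr}(w)$. Fix $r_*<r_0/L$ so small that $h\in\mathcal H(w,r)$ for all $w\in\partial\Omega$ and $r\le r_*$. From now on $r\le r_*$.

We use the following standard consequences of Harnack chains and of the Carleson, boundary Hölder, interior gradient and Caccioppoli estimates; see [LN2], [AS], [HKM]. There are $\sigma,\lambda_0>0$ such that, if $f\in\mathcal H(w,r)$ and $F=\sup_{D_r}f$, then
$$c(d/r)^{\lambda_0}F\le f\le C(d/r)^\sigma F,\qquad|\nabla f|\le Cf/d\qquad\text{in }D_{4r},\tag{2.1}$$
and $\int_{D_{4r}}|\nabla f|^p\le Cr^{n-p}F^p$. In particular $H(4r)\le CH(r)$. Consequently, shrinking $r_*$ changes only the constant $A$ in (A) and (B).

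The complement of $\Omega$ satisfies a measure density condition. Hence the sets $D_r$ are regular for the Dirichlet problem, and Hardy's inequality [Le] holds:
$$\int_\Omega|\varphi/d|^p\le C\int_\Omega|\nabla\varphi|^p,\qquad\varphi\in W^{1,p}_0(\Omega).\tag{2.2}$$

Throughout this section, $f\in\mathcal H(w,r)$, $F=\sup_{D_r}f$, and $g\in W^{1,p}(D_{4r})$ is continuous and nonnegative with $-\Delta_pg\ge0$.

We first record an energy inequality. Suppose $-\Delta_pg\ge\phi$, where $\phi\ge0$ is bounded. For $\mu\ge0$ put
$$v=(\mu f-g)_+,\qquad P=|\mu\nabla f|^{p-2}+|\nabla v|^{p-2}.$$
Let $0\le\zeta\le1$ be a Lipschitz cutoff supported in $B_{4r}(w)$. Since $0\le v\le\mu f$, we have $v\zeta^p\in W_0^{1,p}(D_{4r})$.

On $\{v>0\}$, the vector $X=|\mu\nabla f|^{p-2}\mu\nabla f-|\nabla g|^{p-2}\nabla g$ satisfies $X\cdot\nabla v\ge cP|\nabla v|^2$ and $|X|\le CP|\nabla v|$. Testing with $v\zeta^p$ therefore gives
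$$c\int P|\nabla v|^2\zeta^p+\int\phi\,v\,\zeta^p\le C\int P|\nabla v|\,v\,\zeta^{p-1}|\nabla\zeta|.\tag{2.3}$$

The first lemma is proved by a De Giorgi iteration for the quotient, which is also the method of [Ha]. We need a form that measures how close the quotient is to $1$.

**Lemma 2.1.** There is $\alpha>0$ such that
$$\sup_{D_r}\Big(1-\frac gf\Big)_+\le CI^\alpha,\qquad I=\frac1{r^nF^2}\int_{D_{2r}}f\,(f-g)_+ .$$
In particular, for $\eta\ge0$,
$$g\ge f-\eta\ \text{ in }D_{2r}\quad\Longrightarrow\quad g\ge\big(1-C(\eta/F)^\alpha\big)f\ \text{ in }D_r.\tag{2.4}$$

*Proof.* Normalize $r=F=1$. Put $z=(1-g/f)_+$ and $d\nu=f^pd^{2-p}dx$ on $D_2$.

Let $q=p+\min\{1/\lambda_0,1/n\}$. By (2.1), $f^{p-q}\le C/d$. For $\varphi\in W_0^{1,p}(D_2)$, the inequalities of Hölder, Hardy and Sobolev give
$$\int|\varphi/f|^q\,d\nu\le C\int|\varphi/d|^{p-1}|\varphi|^{q-p+1}dx\le C\|\varphi/d\|_p^{p-1}\|\varphi\|_{p(q-p+1)}^{q-p+1}\le C\|\nabla\varphi\|_p^q.\tag{2.5}$$

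For $0\le k<1$ let $v=((1-k)f-g)_+=f(z-k)_+$, and let $\zeta$ be a cutoff supported in $B_2$. By (2.3) and Young's inequality,
$$\int|\nabla(v\zeta)|^p\le C\int\big(|\nabla f|^{p-2}v^2|\nabla\zeta|^2+v^p|\nabla\zeta|^p\big).$$
Since $v\le f$ and $|\nabla f|\le Cf/d$, it follows that
$$\int|\nabla(f(z-k)_+\zeta)|^p\le C(1+\|\nabla\zeta\|_\infty)^p\,\nu(\{z>k\}\cap\operatorname{supp}\zeta).\tag{2.6}$$
This also holds trivially for $k\ge1$.

Fix $k>0$. Put $k_j=(2-2^{-j})k$ and $Y_j=\nu(D_{1+2^{-j}}\cap\{z>k_j\})$. From (2.5) and (2.6),
$$Y_{j+1}\le Ck^{-q}4^{jq}Y_j^{q/p}.$$
Thus, if $Y_0\le ck^{pq/(q-p)}$, then $Y_j\to0$ and $z\le2k$ in $D_1$.

Applying (2.2) to a cutoff times $f$ gives $\int_{D_2}(f/d)^p\le C$. Hence
$$Y_0\le\Big(\int_{D_2}(f/d)^p\Big)^{1-2/p}\Big(\int_{D_2\cap\{z>k\}}f^p\Big)^{2/p}\le C(I/k)^{2/p}.$$
The smallness condition therefore holds for $k=CI^\alpha$, where $1/\alpha=1+\frac{p^2q}{2(q-p)}$. ∎

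The second lemma is a quantitative strict comparison principle up to the boundary. It needs no lower bound on $|\nabla f|$.

**Lemma 2.2.** For every $\theta\in(0,1]$ there is $\varepsilon>0$ with the following property. If $g\ge f$ and $-\Delta_pg\ge\theta F^{p-2}r^{-p}f$ in $D_{4r}$, then $g\ge(1+\varepsilon/2)f$ in $D_r$.

*Proof.* Normalize $r=F=1$, and let $0<\varepsilon\le\theta$. Put $v=((1+\varepsilon)f-g)_+$ and $y=v/f$, so that $0\le y\le\varepsilon$. For a cutoff $\zeta$ supported in $B_3$ define
$$E_1=\int\big(|\nabla f|^{p-2}|\nabla v|^2+|\nabla v|^p\big)\zeta^p,\qquad E_2=\int|\nabla f|^py^2\zeta^p,\qquad J=\int f^py^2|\nabla\zeta|^p,$$
and $E=E_1+E_2<\infty$. By (2.3),
$$cE_1+\theta\int fv\zeta^p\le C\int\big(|\nabla f|^{p-2}|\nabla v|+|\nabla v|^{p-1}\big)fy\,\zeta^{p-1}|\nabla\zeta|\le CE^{1-1/p}J^{1/p}.$$
For the first summand we used Hölder's inequality with exponents $2,\frac{2p}{p-2},p$. For the second we used exponents $\frac p{p-1},p$ and the inequality $y^p\le y^2$.

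Next test $\Delta_pf=0$ with $yv\zeta^p$. Since $\nabla(yv)=2y\nabla v-y^2\nabla f$, we get
$$E_2\le2(E_1E_2)^{1/2}+pE_2^{1-1/p}J^{1/p}.$$
Together these estimates give $E+\theta\int fv\zeta^p\le CE^{1-1/p}J^{1/p}$. By Young's inequality and $f^py^2\le C\varepsilon fv$,
$$\theta\int fv\,\zeta^p\le CJ\le C\varepsilon\int fv\,|\nabla\zeta|^p.$$

Apply this $N=\lceil2/\alpha\rceil$ times, with equally spaced radii between $2$ and $3$. We obtain $\int_{D_2}fv\le C(\varepsilon/\theta)^N$. Lemma 2.1, applied with $(1+\varepsilon)f$ in place of $f$, now gives
$$g\ge\big(1-C(\varepsilon/\theta)^2\big)(1+\varepsilon)f\quad\text{in }D_1.$$
Choose $\varepsilon$ so small that $C(\varepsilon/\theta)^2\le\varepsilon/4$. ∎

## 3. Relaxation towards $p$-harmonic functions

The next lemma is a universal smoothing estimate, of a type that goes back to Véron [Ve]. It makes no assumption at the initial time.

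**Lemma 3.1.** Let $U$ be an open subset of a ball of radius $r$, and let $g$ be $p$-harmonic in $U$. Let $u\in C(U\times[t_1,t_2])$ be a subsolution with $\limsup(u-g)\le0$ at every point of $\partial U\times[t_1,t_2]$. Then
$$u(x,t)\le g(x)+C_*r^\beta(t-t_1)^{-b}\quad\text{in }U\times(t_1,t_2],$$
where $C_*=C_*(n,p)$. Likewise, a supersolution with $\liminf(u-g)\ge0$ on the lateral boundary satisfies $u\ge g-C_*r^\beta(t-t_1)^{-b}$.

*Proof.* The second statement follows from the first by changing signs. The scaling $u\mapsto\tau^br^{-\beta}u(rx,\tau s)$ preserves (1.1), so we may assume $r=1$, $t_1=0$, $t=1$.

For $k>0$ let $\varphi_k=(u-g-k)_+$ and $E_k(s)=\int\varphi_k(\cdot,s)^2$. The function $\varphi_k$ vanishes for $x$ outside a compact subset of $U$. Testing with it, using Steklov averages, gives
$$E_k(s'')-E_k(s')\le-c\int_{s'}^{s''}\!\!\int|\nabla\varphi_k|^p\qquad(s'<s'').$$

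Suppose $|\{\varphi_k(\cdot,s)>0\}|\le V$ for $s\in[s_0,1]$. The Faber–Krahn and Hölder inequalities give
$$\int|\nabla\varphi_k|^p\ge cV^{1-p/2-p/n}E_k^{p/2}.$$
So $E_k$ is nonincreasing and $E_k'\le-cV^{1-p/2-p/n}E_k^{p/2}$ almost everywhere on $[s_0,1]$. Integrating, we find
$$E_k(s)\le CV^{1+2\beta/n}(s-s_0)^{-2b}.$$

Put $k_j=K(1-2^{-j-1})$, $s_j=1-2^{-j}$, and $V_j=\sup_{s_j\le s\le1}|\{\varphi_{k_j}(\cdot,s)>0\}|$. Then $V_0\le|B_1|$, and Chebyshev's inequality gives
$$V_{j+1}\le CK^{-2}4^{(1+b)j}V_j^{1+2\beta/n}.$$
For $K=K(n,p)$ large, $V_j\to0$. Hence $u(\cdot,1)\le g+K$. ∎

For a nonnegative $u\in C(\Omega\times[t_1,t_2])$ we use two hypotheses:

- **(S)** $u$ is a supersolution in $\Omega\times(t_1,t_2)$.
- **(Z)** $u$ is a solution there and vanishes continuously on $(\partial\Omega\cap\overline{B_r(w)})\times[t_1,t_2]$.

**Lemma 3.2.** Let $\kappa=1/(2L)$. There is $C_1$ such that the following holds. Let $m,\tau>0$ and $\eta\ge0$, and suppose that
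$$\varepsilon:=C_1\Big(\frac\eta{mH(r)}\Big)^\alpha\le\frac12 .$$

1. If (S) holds and $u\ge mh-\eta$ in $D_r\times[t_1,t_2]$, then $u\ge(1-\varepsilon)mh-C_*r^\beta\tau^{-b}$ in $D_{\kappa r}\times[t_1+\tau,t_2]$.
2. If (Z) holds and $u\le mh+\eta$ in $D_r\times[t_1,t_2]$, then $u\le(1+2\varepsilon)mh+C_*r^\beta\tau^{-b}$ in $D_{\kappa r}\times[t_1+\tau,t_2]$.

*Proof.* (1) Let $g$ be $p$-harmonic in $D_r$ with boundary values $(mh-\eta)_+$. Then $g\ge0$ and $g\ge mh-\eta$. By (2.4) and the doubling of $H$, we have $g\ge(1-\varepsilon)mh$ in $D_{\kappa r}$. Now apply Lemma 3.1 in $D_r$.

(2) Let $g$ be $p$-harmonic in $D_r$ with boundary values $mh+\eta(2|x-w|/r-1)_+$. Then $mh\le g\le mh+\eta$ and $g\in\mathcal H(w,\kappa r)$. Apply (2.4) to the pair $(g,mh)$ in place of $(f,g)$. It gives $mh\ge(1-\varepsilon)g$ in $D_{\kappa r}$, so $g\le(1+2\varepsilon)mh$ there. Now apply Lemma 3.1. ∎

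Take $\eta=\sup_{D_r\times[t_1,t_2]}u$ and $m=C\eta/H(r)$ in part (2). Under (Z) we obtain
$$u\le C\Big(\sup_{D_r\times[t_1,t_2]}u\Big)\frac h{H(r)}+C_*r^\beta\tau^{-b}\qquad\text{in }D_{\kappa r}\times[t_1+\tau,t_2].\tag{3.1}$$

We also need the barrier from [Av, §6], with an arbitrary centre.

**Lemma 3.3.** There is $c_1=c_1(n,p)>0$ with the following property. Let $y\in\overline\Omega$ and $U=\Omega\cap B_\rho(y)$. Let $u\in C(\overline U\times[t_1,t_2])$ be a solution that vanishes for $x\in\partial\Omega$. If $u\le K\rho^\beta$ and $u(x,t_1)\le K|x-y|^\beta$, then
$$u(x,t)\le2^bK|x-y|^\beta\qquad\text{for }t_1\le t\le\min\{t_2,\,t_1+c_1K^{2-p}\}.$$

*Proof.* If $c_0^{p-2}\beta^{p-1}(n+\beta)=b$, then $c_0(t_*-t)^{-b}|x-y|^\beta$ solves (1.1) for $t<t_*$. Compare $u$ with this function for $t_*=t_1+(c_0/K)^{p-2}$, and take $c_1=c_0^{p-2}/2$. ∎

## 4. Two-sided estimates

In this section (A) holds at $w$ with some $\gamma<\beta$, and $\delta\in(0,1]$ is fixed.

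**Lemma 4.1.** There are $\eta,C_2>0$ such that the following holds whenever $\Lambda>0$ and $t_2-t_1\ge C_2\Lambda^{2-p}r^p$.

1. If (S) holds and $u\ge\Lambda(h/H(r)-\eta)$ in $D_r\times[t_1,t_2]$, then $u(\cdot,t_2)\ge\frac14\Lambda h/H(r)$ in $D_r\cap\Gamma_\delta$.
2. If (Z) holds and $u\le\eta\Lambda$ in $D_r\times[t_1,t_2]$, then $u(\cdot,t_2)\le3\Lambda h/H(r)$ in $D_r\cap\Gamma_\delta$.

*Proof.* Let $\gamma'=(\gamma+\beta)/2$, and set
$$\rho_j=\kappa^jr,\qquad\eta_j=\eta\Lambda\kappa^{j\gamma'},\qquad m_0=\Lambda/H(r).$$
Define $\tau_j$ by $C_*\rho_j^\beta\tau_j^{-b}=\eta_{j+1}$. Since $\gamma'<\beta$,
$$\sum_{j\ge0}\tau_j=C(\eta\Lambda)^{2-p}r^p\sum_{j\ge0}\kappa^{j(\beta-\gamma')(p-2)}=:C_2\Lambda^{2-p}r^p.$$

We apply Lemma 3.2 successively with the data $(\rho_j,m_j,\eta_j,\tau_j)$. We put $m_{j+1}=(1-\varepsilon_j)m_j$ in case (1) and $m_{j+1}=(1+2\varepsilon_j)m_j$ in case (2). As long as $m_j\ge m_0/2$, condition (A) gives
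$$\varepsilon_j=C_1\Big(\frac{\eta_j}{m_jH(\rho_j)}\Big)^\alpha\le C_1\big(2A\eta\,\kappa^{j(\gamma'-\gamma)}\big)^\alpha .$$
Choose $\eta$ so small that the right-hand sides sum to at most $1/4$. By induction, $m_0/2\le m_j\le2m_0$ for all $j$, and on $D_{\rho_j}\times[t_1+\sum_{i<j}\tau_i,\,t_2]$ we have
$$u\ge m_jh-\eta_j\ \text{ in case (1)},\qquad u\le m_jh+\eta_j\ \text{ in case (2)}.$$

Let $x\in\Gamma_\delta$ with $\rho_{j+1}\le|x-w|<\rho_j$. By (2.1) and (A),
$$h(x)\ge cH(\rho_j)\ge c\kappa^{j\gamma}H(r).$$
Thus $\eta_j\le m_0h(x)/4$ if $\eta$ is small enough. Both conclusions follow. ∎

**Proposition 4.2.** Under (Z),
$$u(x,t_2)\le C\Big(\sup_{D_r\times[t_1,t_2]}u+r^\beta(t_2-t_1)^{-b}\Big)\frac{h(x)}{H(r)},\qquad x\in D_r\cap\Gamma_\delta .$$

*Proof.* Apply Lemma 4.1(2) with $\Lambda=\eta^{-1}\sup u+C_2^br^\beta(t_2-t_1)^{-b}$. ∎

**Proposition 4.3.** Let $u\ge0$ be a solution in $\Omega\times(t_0,T)$, continuous on $\Omega\times[t_0,T)$. Suppose $B_{2\delta r}(x_0)\subset D_r$ and $u(\cdot,t_0)\ge\Lambda>0$ on $B_{\delta r}(x_0)$. Then
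$$u(x,t)\ge c\,r^\beta(t-t_0)^{-b}\frac{h(x)}{H(r)}\qquad\text{for }x\in D_r\cap\Gamma_\delta,\quad t_0+C\Lambda^{2-p}r^p\le t<T.$$

*Proof.* Let $\Phi>0$ be a first Dirichlet eigenfunction of $-\Delta_p$ in the unit ball. Multiply it by a small constant so that $\Phi\le1$ and $-\Delta_p\Phi\le b\Phi$. For all $\rho,\tau>0$, the function
$$\rho^\beta(t-t_0+\tau)^{-b}\,\Phi\big((x-x_0)/\rho\big)\tag{4.1}$$
is then a subsolution in $B_\rho(x_0)\times(t_0,\infty)$. Take $\rho=\delta r$ and $\tau=\Lambda^{2-p}\rho^p$. At time $t_0$ the function (4.1) is at most $\Lambda$, so by comparison it stays below $u$.

As in the expansion of positivity in [DGV], we pass to logarithmic time. Put
$$V(x,s)=e^{bs}u(x,t_0-\tau+e^s),\qquad \log\tau\le s<\log(T-t_0+\tau).$$
Then $V_s=\Delta_pV+bV$, so $V$ is a supersolution of (1.1). By (4.1), $V\ge c_2r^\beta$ on $B'=\overline{B_{\rho/2}(x_0)}$ for all $s$.

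Let $g$ be the capacitary potential of $B'$ in $D_{Lr}$. With $\eta$ from Lemma 4.1, let
$$\Sigma=\{x\in D_r:h(x)\ge\eta H(r)\}.$$
By (2.1), $d\ge cr$ on $\Sigma$. Each point of $\Sigma$ is therefore joined to $x_0$ by a Harnack chain of bounded length in $D_{Lr}$. The elliptic weak Harnack inequality gives $g\ge c$ on $\Sigma$.

Lemma 3.1 in $D_{Lr}\setminus B'$ yields
$$V\ge c_2r^\beta g-Cr^\beta(s-\log\tau)^{-b}.$$
Hence $V\ge\Lambda_1:=cr^\beta$ on $\Sigma$ for $s\ge\log\tau+C$. For these $s$ we have $V\ge\Lambda_1(h/H(r)-\eta)$ on all of $D_r$.

Since $\Lambda_1^{2-p}r^p$ is a constant, Lemma 4.1(1) gives $V\ge\frac14\Lambda_1h/H(r)$ in $D_r\cap\Gamma_\delta$ for $s\ge\log\tau+C'$. Returning to $u$, we obtain the claim for $t-t_0\ge e^{C'}\tau$. ∎

**Proof of Theorem 2(i) and (ii).** Let $x\in D_r(w)$, and let $w'$ be a nearest boundary point to $x$. Then $|w'-w|<2r$ and $x\in D_r(w')\cap\Gamma_1(w')$. By doubling, $H(w',r)$, $H(w',3r)$ and $H(w,r)$ are comparable.

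For (i), note that $D_r(w)\subset D_{3r}(w')$, and apply Proposition 4.3 at $w'$ with radius $3r$ and parameter $\delta/3$. For (ii), note that $\overline{B_r(w')}\subset B_{3r}(w)$, and apply Proposition 4.2 at $w'$ with radius $r$. ∎

## 5. Proof of Theorem 1(a) and (b)

**Lemma 5.1.** There is $\delta_0\in(0,1/M]$ such that the following holds. Let $u$ be admissible at $w$, and let $I=[t_0-\varepsilon,t_0]\subset(0,T)$.

1. If $u\le K|x-w|^\beta$ on $(\Gamma_{\delta_0}\cap D_{r'})\times I$ for some $r'>0$, then $\ell(t_0)\le2K+C\varepsilon^{-b}$.
2. If $\underline\lambda(w)>\beta$, then $\ell(t_0)\le C\varepsilon^{-b}$.

*Proof.* Take $r'\le r_*$ so small that (Z) holds with radius $r'$ on $I$. For $r\le r'$ and $0\le s\le\varepsilon$ put
$$S(r,s)=r^{-\beta}\sup_{D_r\times[t_0-s,t_0]}u<\infty.$$
If $s+\tau\le\varepsilon$, then (3.1) gives
$$u\le Cr^\beta\Big(S(r,s+\tau)\frac h{H(r)}+\tau^{-b}\Big)\quad\text{in }D_{\kappa r}\times[t_0-s,t_0].$$

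We deduce that, for a fixed $\mu\in(0,\kappa]$,
$$S(\mu r,s)\le\tfrac12S(r,s+\tau)+C\tau^{-b}+K.\tag{5.1}$$
In case (1), take $\mu=\kappa$. On $D_{\kappa r}\cap\Gamma_{\delta_0}$ use the hypothesis. On the rest of $D_{\kappa r}$ we have $h\le C\delta_0^\sigma H(r)$, so (5.1) holds if $\delta_0$ is small.

In case (2), take $K=0$ and use (B) with some $\gamma>\beta$. The coefficient of $S(r,s+\tau)$ is then at most $CA\mu^{\gamma-\beta}$, which is at most $1/2$ for small $\mu$.

Iterate (5.1) with $\tau_j=\varepsilon/(2j^2)$, whose sum is less than $\varepsilon$. For $r\in(\mu r',r']$ we get
$$S(\mu^kr,0)\le2^{-k}S(r,\varepsilon)+\sum_{j=1}^k2^{1-j}\big(C\tau_j^{-b}+K\big).$$
Let $k\to\infty$. ∎

Theorem 1(b) is Lemma 5.1(2) with $\varepsilon=t_0/2$.

For part (a) we use the intrinsic Harnack inequality ([DB], [DGV]; see [AKN, Theorem 3.1]). It provides constants $c_h,C_h$, depending on $n,p$, with the following property. Let $u\ge0$ be a solution with $u(x_0,t_1)>0$, and put $\theta=(c_h/u(x_0,t_1))^{p-2}$. If $B_{4\rho}(x_0)\subset\Omega$ and $t_1\pm\theta(4\rho)^p\in(0,T)$, then
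$$u(x_0,t_1)\le C_h\inf_{B_\rho(x_0)}u(\cdot,t_1+\theta\rho^p).\tag{5.2}$$

Assume $\overline\lambda(w)<\beta$, and fix $\gamma<\beta$ for which (A) holds.

**Claim.** For each $\delta\le\delta_0/8$ there is $C_\delta$ with the following property. If $[t_0-2\varepsilon,t_0+2\varepsilon]\subset(0,T)$ and $\ell(t_0)>C_\delta\varepsilon^{-b}$, then
$$\liminf_{\Gamma_\delta\ni x\to w}\frac{u(x,t)}{h(x)}>0\quad\text{and}\quad\ell(t)=\infty\qquad\text{for all }t\in[t_0+\varepsilon,T).$$

*Proof.* Let $K=K_0\varepsilon^{-b}$, with $K_0$ large. Take $C_\delta=2K_0+C$, with $C$ from Lemma 5.1(1). By that lemma there are $x_0\in\Gamma_{\delta_0}$, as close to $w$ as we wish, and $t_1\in[t_0-\varepsilon,t_0]$ such that
$$u(x_0,t_1)>K|x_0-w|^\beta.$$

Put $r=2|x_0-w|$ and $\rho=\delta_0r/8$. Then $B_{4\rho}(x_0)\subset D_r$ and $\theta(4\rho)^p\le CK_0^{2-p}\varepsilon\le\varepsilon/2$. By (5.2), $u\ge\Lambda:=cKr^\beta$ on $B_\rho(x_0)$ at some time not later than $t_0+\varepsilon/2$.

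The waiting time in Proposition 4.3 is $C\Lambda^{2-p}r^p=CK_0^{2-p}\varepsilon$. This is at most $\varepsilon/2$ for $K_0$ large, which proves the first assertion. The second follows because $a_s\in\Gamma_\delta$ and $h(a_s)\ge cH(s)\ge cs^\gamma$ for small $s$, with $\gamma<\beta$. ∎

Define $\hat t=\inf\{t:\ell(t)=\infty\}$, with $\hat t=T$ if this set is empty.

If $\ell(t_0)=\infty$, the Claim applies for every small $\delta$ and $\varepsilon$. Together with Proposition 4.2, it shows that every $t>\hat t$ is nondegenerate and has $\ell(t)=\infty$. If (A) holds uniformly near $w$, use Theorem 2(i) and (ii) in place of Propositions 4.3 and 4.2. The two bounds then hold on a full set $D_r$.

Let $t_0<\hat t$, and take $\varepsilon=\frac13\min\{t_0,\hat t-t_0\}$. Since $\ell(t_0+\varepsilon)<\infty$, the Claim with $\delta=\delta_0/8$ gives $\ell(t_0)\le C\varepsilon^{-b}$.

Finally, suppose $0<\hat t<T$ and $\ell(\hat t)<\infty$. Lemma 3.3 with $y=w$, $\rho$ small and $K$ large gives $\ell(t)<\infty$ for some $t>\hat t$, a contradiction. So the degenerate times are exactly $(0,\hat t)$. This proves Theorem 1(a). ∎

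## 6. The critical case

Put $G(r)=r^{-\beta}H(r)$. By monotonicity and doubling of $H$,
$$G(r)\le C_NG(r')\qquad\text{whenever }1/N\le r/r'\le N.\tag{6.1}$$

**Lemma 6.1.** Suppose $\underline\lambda\le\beta\le\overline\lambda$. Then for every $N>1$ there is $s\le r_*/N$ such that $G\le2G(s)$ on $[s/N,Ns]$.

*Proof.* Suppose this fails for some $N$, and let $\epsilon=\log2/\log N$. Starting from any $s_0\le r_*/N$, we can choose $s_{j+1}\in[s_j/N,Ns_j]$ with $G(s_{j+1})>2G(s_j)$, for as long as $s_j\le r_*/N$.

Suppose some such sequence is infinite. Then $G(s_j)\to\infty$, so $s_j\to0$. Given $\rho\le r\le s_0$, let $i\le j$ be the first indices with $s_i\le r$ and $s_j\le\rho$, respectively. Then $s_i\ge r/N$, $s_j\ge\rho/N$ and $N^{j-i}\ge r/(N\rho)$. By (6.1),
$$G(\rho)\ge c_N2^{j-i}G(r)\ge \tfrac12c_N(r/\rho)^\epsilon G(r).\tag{6.2}$$
Hence $\overline\lambda\le\beta-\epsilon$, a contradiction.

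Otherwise every such sequence ends above $r_*/N$. Given $\rho\le r\le r_*/N$, start at $s_0=\rho$ and let $j$ be the first index with $s_j\ge r$. Then $s_j\le Nr$ and $N^j\ge r/\rho$. Thus $G(r)\ge c_N(r/\rho)^\epsilon G(\rho)$. Hence $\underline\lambda\ge\beta+\epsilon$, again a contradiction. ∎

By a *Dirichlet solution* we mean a nonnegative solution in $\Omega\times(0,\infty)$ that is continuous on the closure and zero on the lateral boundary. One exists for every nonnegative continuous initial datum with compact support in $\Omega$; see [KL] and [Av, §2.3]. Positive multiples of $h$ are stationary supersolutions. Therefore a bound $u(\cdot,0)\le mh$ persists for all times.

**Lemma 6.2.** Given $K\ge1$ and $T_0>0$, there is $N_0=N_0(n,p,K,T_0)$ with the following property. Suppose $G\le2G(s)$ on $[s/N_0,s]$. If a Dirichlet solution satisfies
$$u(\cdot,0)\le Ks^\beta h/H(s),\qquad u(\cdot,0)=0\ \text{ in }D_{s/K},$$
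then $u=0$ in $D_{s/N_0}\times[0,T_0]$.

*Proof.* For $r\in[s/N_0,s]$ we have $u\le2Kr^\beta$ in $D_r$ at all times. Suppose that $u(\cdot,t_1)=0$ in $D_r$. Apply Lemma 3.3 with $\rho=r/2$ at each $y\in D_{r/2}$. It shows that $u=0$ in $D_{r/2}\times[t_1,t_1+\tau]$, where $\tau=c_1(2^{\beta+1}K)^{2-p}$. Start from $r=s/K$, repeat this $k=\lceil T_0/\tau\rceil$ times, and take $N_0=2^kK$. ∎

**Lemma 6.3.** For every sufficiently large $K$ there is $N_K$ with the following property. Suppose $s\le r_*/N_K$ and $G\le2G(s)$ on $[s/N_K,N_Ks]$. Then there are a Dirichlet solution $u$ and a radius $\rho\in[s,N_Ks]$ such that, for $0\le t\le1$,
$$u(a_\rho,t)\ge cK\rho^\beta,\qquad u\le N_Ks^\beta,\qquad\operatorname{supp}u(\cdot,t)\subset\{s/N_K\le|x-w|\le N_Ks\}.$$
Here $c$ is independent of $K$.

*Proof.* Let $k=k(K)$ be an integer to be chosen. Put $R=8\cdot4^ks$ and $\rho_j=4^{k-j}s$. We will take $N_K\ge8\cdot4^k$.

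*Step 1: a separable solution.* Let $W\ge0$ minimize $\int(\frac1p|\nabla W|^p-\frac b2W^2)$ over $W_0^{1,p}(D_R)$. Then $-\Delta_pW=bW$, so $t^{-b}W$ solves (1.1). This is the "friendly giant" familiar from porous medium theory [Va].

Small multiples of a test function have negative energy, so $W$ is nontrivial, and hence positive, on every component of $D_R$. By standard elliptic regularity [LU, Chapter 4], $W$ is bounded and continuous up to the boundary. Lemma 3.1 with $g=0$ gives $W\le CR^\beta$.

The complement of $D_R$ has uniform measure density. The boundary Hölder estimate for equations with bounded right-hand side [LU, Chapter 4] therefore gives, after scaling,
$$W\le CR^\beta(d/R)^{\sigma_1}\quad\text{for some }\sigma_1>0.\tag{6.3}$$

Let $x_0\in D_{R/2}$. Compare $t^{-b}W$ with (4.1) on $B_{d(x_0)/2}(x_0)$, taking $t_0=1$ and $\tau$ so large that the initial values are ordered. Letting $t\to\infty$ gives
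$$W\ge c\,d^\beta\quad\text{in }D_{R/2}.\tag{6.4}$$

*Step 2: growth of $W/h$.* Let $m_j=\inf_{D_{\rho_j}}W/h$. Fix $\eta>0$ so that $C\eta^\alpha\le1/2$ in (2.4). On $D_{R/2}\cap\{h\ge\eta H(\rho_0)\}$ we have $d\ge cR$. By (6.4),
$$W\ge cR^\beta\big(h/H(\rho_0)-\eta\big)\quad\text{in }D_{R/2}=D_{4\rho_0}.$$
Now (2.4) gives $m_0G(\rho_0)\ge c_3>0$, with $c_3$ independent of $k$.

Suppose $m_jG(\rho_j)\le K$ for all $0\le j\le k$. For $j<k$, apply Lemma 2.2 with $r=\rho_{j+1}$, $f=m_jh$ and $g=W$. Here $F\le K\rho_j^\beta$, so
$$-\Delta_pW\ge bf\ge\theta F^{p-2}r^{-p}f\quad\text{in }D_{4r},\qquad\theta=\min\{1,\,b4^{-p}K^{2-p}\}.$$
Thus $m_{j+1}\ge(1+\varepsilon/2)m_j$, with $\varepsilon=\varepsilon(K)$. Since $G(\rho_0)\le2G(s)$,
$$K\ge m_kG(s)\ge\tfrac12c_3(1+\varepsilon/2)^k.$$
Choose $k=k(K)$ so large that this is false. Then $m_jG(\rho_j)>K$ for some $j$. With $\rho=\rho_j$ we get
$$W(a_\rho)\ge m_jh(a_\rho)\ge cK\rho^\beta.$$

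*Step 3: localization.* Let $u$ be the Dirichlet solution with initial datum $(W-s^\beta)_+$, extended by zero. By comparison in $D_R$,
$$u\ge(1+t)^{-b}W-s^\beta.$$
For large $K$ this gives the lower bound at $a_\rho$.

By (6.3), the initial datum is supported in $\{d\ge c_Ks\}\cap D_R$, and there $h\ge c_K'H(s)$. Hence there is $K_1=K_1(K)\ge1$ such that
$$u(\cdot,0)\le K_1s^\beta\min\{1,h/H(s)\},\qquad u(\cdot,0)=0\ \text{ in }D_{s/K_1}.$$
In particular $u\le K_1s^\beta$ at all times. If $N_K$ is large, Lemma 6.2 gives $u=0$ in $D_{s/N_K}\times[0,1]$.

Finally, define $\rho'=C_Ks$ by $c_1\big(K_1(s/\rho')^\beta\big)^{2-p}=1$. Lemma 3.3 on $B_{\rho'}(y)$ gives $u(y,t)=0$ for $t\le1$ whenever $|y-w|\ge R+\rho'$. Enlarging $N_K$ completes the proof. ∎

**Proof of Theorem 1(c).** By the scaling $u\mapsto T^{-b}u(x,t/T)$ we may assume $T=1$.

Lemma 6.1, used with arbitrarily large $N$, shows that for each $K$ the hypothesis of Lemma 6.3 holds for arbitrarily small $s$. For large integers $K=i$, choose such radii $s_i$ recursively so that
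$$N_is_i^\beta\le1/i,\qquad 4MN_{i+1}s_{i+1}\le s_i/N_i .$$
Let $u_i$ be the solution and $x_i$ the corkscrew point given by Lemma 6.3.

For $0\le t\le1$, the $u_i$ are supported in pairwise disjoint closed annuli that shrink to $w$. Hence $u=\sum_iu_i$ is a solution in $\Omega\times(0,1)$. Since $u_i\le1/i$, it is continuous on $\overline\Omega\times[0,1]$ and vanishes on the lateral boundary.

We have $u(x_i,t)\ge c\,i\,|x_i-w|^\beta$. The corkscrew point $y_i=a_{s_i/(2N_i)}$ lies between two consecutive annuli, so $u(y_i,t)=0$. ∎

**Proof of Theorem 2(iii).** Let $w\in\partial\Omega$, $s\le r_*/3$, $\delta=1/(4M)$ and $x_0=a_{s/2}$. Then $B_{2\delta s}(x_0)\subset D_s$. Let $u$ be a Dirichlet solution whose initial datum is at most $s^\beta$, equals $s^\beta$ on $B_{\delta s}(x_0)$, and vanishes outside $B_{3\delta s/2}(x_0)$.

By (2.1), this datum satisfies the two conditions in Lemma 6.2, with $K$ independent of $w$ and $s$. By (i), $u(\cdot,T_0)>0$ in $D_s$, with $T_0=C$ independent of $w$ and $s$.

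The hypothesis on $G$ in Lemma 6.2 must therefore fail. So, for every such $w$ and $s$, there is $s'\in[s/N_0,s]$ with $G(s')>2G(s)$. The argument for (6.2) now gives (A), uniformly in $w$, with $\gamma=\beta-\log2/\log N_0$. ∎

## 7. Examples

**Wide interior cones.** Let $w=0$. Suppose $\Omega$ contains $\{x\cdot e>\mu|x|\}\cap B_R$, where $|e|=1$, $0<\mu<1$, and
$$\frac\mu{1-\mu}<\frac{2(p-1)}{(p-2)(n+p-3)}.$$
Choose $\mu'\in(\mu,1)$ satisfying the same inequality, and put
$$\psi=x\cdot e-\mu'|x|,\qquad\gamma=1+\frac{(n+p-3)\mu'}{(p-1)(1-\mu')}<\beta .$$
We have $|\nabla\psi|\ge1-\mu'$ and $\psi\le(1-\mu')|x|$. Hence, in $\{\psi>0\}$,
$$\Delta_p\psi^\gamma\ge(\gamma\psi^{\gamma-1})^{p-1}|\nabla\psi|^{p-2}\Big((p-1)(\gamma-1)\frac{|\nabla\psi|^2}\psi-\frac{(n+p-3)\mu'}{|x|}\Big)\ge0 .$$

Let $r\le\min\{R/2,r_*\}$. On $\{\psi\ge0\}\cap\partial B_r$ we have $d\ge cr$, so $h\ge cH(r)$. Comparison gives $h\ge cH(r)(\psi/r)^\gamma$ in $\{\psi>0\}\cap B_r$. This yields (A), with constants depending also on $\mu$ and $R$.

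Consequently (A) holds uniformly, with some $\gamma<\beta$, in $C^1$ domains, in Lipschitz domains with small constant, and in NTA domains with the interior ball condition.

In the last case, Hopf's lemma in the interior balls gives $H(w',\rho)\ge c\rho$ for all $w'\in\partial\Omega$. By (2.1), $h\ge cd$. Thus Theorem 1(a) contains [Av, Theorem 4.5].

**Exponents close to 2.** By (2.1), condition (A) always holds uniformly with $\gamma=\lambda_0$. This exponent depends only on $M$ and the interior Harnack constant, so it is bounded for $2\le p\le3$. Since $\beta\to\infty$ as $p\downarrow2$, every NTA domain has a number $p_0(n,M)>2$ such that Theorems 1(a) and 2 apply at all its boundary points for $2<p<p_0$.

**Polygons.** A planar sector of angle $\omega\in(0,2\pi)$ carries a positive $p$-harmonic function that vanishes on its sides and is homogeneous of degree $k$, where
$$\omega=\pi\Bigg(1-\frac{k-1}{\sqrt{k^2-k\frac{p-2}{p-1}}}\Bigg).$$
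This goes back to Krol' and Aronsson; see [LS, §3].

By the elliptic boundary Harnack inequality, $H(r)$ is comparable to $r^k$ at a vertex of angle $\omega$. Hence $\underline\lambda=\overline\lambda=k$. The right-hand side above is strictly decreasing in $k$, and at $k=\beta$ it equals the angle $\omega_p$ in (1.2).

Cases (a), (b) and (c) of Theorem 1 therefore occur for $\omega>\omega_p$, $\omega<\omega_p$ and $\omega=\omega_p$, respectively. For $\omega_p<\omega<\pi$, the rate after the threshold time is $|x-w|^k$ with $1<k<\beta$. So the distance function in Avelin's statement does have to be replaced by $h$.
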